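\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[marginratio=1:1,top=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Per}{\mathcal{P}}

\begin{document}

\title[Late singularity confinement]{Late singularity confinement:\\ an integrable example and sharp entropy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A `late confinement' of a mapping is a non-autonomous version of it in which some singularities last longer than they did originally. Such mappings are commonly held to be non-integrable. We show that this can fail: an explicit cubic mapping of the plane has a late confinement with quadratic degree growth, in which two singularities exchange their exits. When the exits are unchanged, we prove non-integrability in a general and quantitative form. For any confining mapping of the plane with unbounded degrees, delaying its non-cyclic patterns by $r\geq1$ steps in total yields a dynamical degree at least equal to the largest real root of $t^{r+7}(t^3-t-1)+t^3+t^2-1$. The same bound holds, whatever the exits, for any confining mapping with a non-cyclic pattern of length $7+r$. Both bounds are attained for every $r$.
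\end{abstract}

\maketitle

\section{Introduction}
The expression `late confinement' describes a choice that is available when a mapping is deautonomised by means of singularity confinement \cite{grp}. Instead of making a singularity disappear at the same step as in the autonomous mapping, one lets it survive and removes it at a later step. The basic example is
\begin{equation}
x_{n+1}+x_n+x_{n-1}=\frac{z_n}{x_n}+1,\label{dp1}
\end{equation}
whose pattern $\{0,\infty,\infty,0\}$ can be prolonged by any multiple of three steps. Hietarinta and Viallet \cite{hv} found that the first prolongation has positive algebraic entropy. In other words, its dynamical degree $\lambda$, the exponential growth rate of the degrees of the iterates, exceeds 1. Throughout this paper `integrable' will mean $\lambda=1$.

Mase, Willox, Grammaticos and Ramani \cite{mwgr} proved non-integrability for all late confinements of \eqref{dp1} and of one $q$-difference equation, by computing the action on the Picard group in each case. They concluded that late confinement always destroys integrability, and further examples followed in \cite{full}. Their second observation, that the confinement conditions reproduce part of the action on the Picard group, has since been explained for a large class of mappings by Stokes, Mase, Willox and Grammaticos \cite{smwg}.

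Two kinds of general result bear on the first conclusion. Mase \cite{mase} showed that the space of initial conditions of an integrable mapping with unbounded degrees can be contracted to a family of Sakai surfaces, of Picard rank 10. His work is quoted in \cite{wgr} as establishing exponential growth for every confining late deautonomisation. To deduce this from the classification, however, one must know that the extra blow-ups cannot be offset by new contractions. The second kind concerns monotonicity. Bedford and Kim \cite[Theorem 5.1]{bk} proved that, for their `elementary' maps, $\lambda$ does not decrease when singular orbits are lengthened. Kim \cite[Theorem B]{kim} obtains a strict increase for autonomous plane maps with the same orbit permutation, assuming that $\lambda>1$ at the outset. Neither statement decides what happens to an integrable mapping.

In this paper we shall see that the answer depends on the points through which the singularities exit. In Section 3 we construct a late confinement of an integrable mapping of infinite order which is again integrable, so the unrestricted claim is false. In Section 4 we treat all confining mappings of the plane with unbounded degrees, keeping the exits fixed. We prove that $\lambda$ increases precisely when a non-cyclic pattern is prolonged, and that a total delay of $r$ steps in such patterns forces
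\begin{equation}
\lambda\geq\lambda_{9+r}.\label{bound}
\end{equation}
Here $\lambda_M$ is the largest real root of $t^{M-2}(t^3-t-1)+t^3+t^2-1$. These numbers increase from $\lambda_9=1$, through Lehmer's number $\lambda_{10}\approx1.176$, to the real root $\lambda_\infty\approx1.325$ of $t^3-t-1$ (see \cite{mcm2}). In Section 5 we obtain the same bound for any confining mapping with a non-cyclic pattern of length $7+r$, without any hypothesis on the exits. Both bounds are optimal, and neither requires a three-point form or an invariant two-form.

\section{Singularity patterns and the Picard group}
Let $S$ be $\PP^2$ or $\PP^1\times\PP^1$ over $\mathbb C$, let $V=\operatorname{Pic}(S)$ and fix an ample class $h\in V$. The word `point' will include infinitely near points. Each point $p$ has a class $e_p$, the total transform of its exceptional curve. These classes have square $-1$ and are orthogonal to each other and to $V$.

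A birational map of $S$ acts isometrically on the lattice generated by $V$ and all the $e_p$ (see \cite{bc,bd}). If $p_1,\dots,p_k$ are its base points and $q_1,\dots,q_k$ those of its inverse, the action consists of an isometry
\[
w\colon V\oplus\bigoplus_i\ZZ e_{p_i}\longrightarrow V\oplus\bigoplus_i\ZZ e_{q_i}
\]
and a bijection from the points other than the $p_i$ to the points other than the $q_i$. A \emph{mapping} $\varphi$ will be a sequence $(\varphi_n)_{n\in\ZZ}$ of birational maps, with numbered base points, for which the matrix $w$ does not depend on $n$. We call $w$ its \emph{type}.

The $i$-th \emph{pattern} is the sequence of points that starts at $q_i$ and follows the successive maps until it first reaches a base point $p_{\sigma(i)}$ of the next map. Its \emph{length} $\ell_i$ is the number of its points, and $\sigma(i)$ is its \emph{exit}. If no base point is reached, $\ell_i=\infty$. We assume that lengths and exits do not depend on $n$; they are the orbit data of \cite{bk,kim} in a non-autonomous setting. The mapping is \emph{confining} if all lengths are finite, and then $\sigma$ is a permutation.

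Write $E_{i,j}$ for the class of the $j$-th point of the $i$-th pattern. At a given $n$ these points are all distinct, because the maps act injectively on points and no $q_i$ is an image. A confining mapping thus acts on $L=V\oplus\bigoplus\ZZ E_{i,j}$ by a fixed isometry $\Phi$. It sends $E_{i,j}$ to $E_{i,j+1}$ for $j<\ell_i$, and is given on the other generators by $w$, with
\begin{equation}
e_{q_i}=E_{i,1},\qquad e_{p_{\sigma(i)}}=E_{i,\ell_i}.\label{glue}
\end{equation}
This covers every mapping that is regularised by blowing up $S$ with an $n$-independent action on the Picard group. Apart from superfluous blow-ups, $L$ is that group and $\Phi$ is that action. For instance, the chain of exceptional curves $C_1\to C_2\to C_3$ found for \eqref{dp1} in \cite{mwgr} is a pattern of length 3. A pattern is \emph{cyclic} if its classes are periodic under $\Phi$, and \emph{open} otherwise.

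Let $\varphi$ be confining. A \emph{late confinement} of $\varphi$ is a mapping $\psi$ of the same type in which some patterns are longer, while the others retain their lengths and exits. We allow the new lengths $\ell'_i$ to be infinite. We say that $\psi$ \emph{keeps the exits} if each of its finite patterns has the same exit as in $\varphi$. This is automatic when only one pattern is prolonged.

\subsection*{Computing the dynamical degree}
For a confining mapping, the degree of the $m$-th iterate is $h\cdot\Phi^mh$ and $\lambda$ is the spectral radius of $\Phi$ \cite{tak,df}. As $L$ is Lorentzian, there are three possibilities \cite{df,mase}. Either $\Phi$ has finite order and the degrees are bounded, or they grow like $\gamma_m=m^2$, or they grow like $\gamma_m=\lambda^m$ with $\lambda>1$. In the last two cases there are non-zero isotropic vectors $\theta_\pm$, with $\theta_\pm\cdot h>0$, such that
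\begin{equation}
\Phi^{\pm m}v=\gamma_m\big((v\cdot\theta_\mp)\,\theta_\pm+o(1)\big)\qquad(m\to+\infty)\label{asym}
\end{equation}
for all $v$. In particular, periodic vectors are orthogonal to $\theta_\pm$. In the quadratic case $\theta_+=\theta_-$ is fixed by $\Phi$. In the exponential case $\theta_+$ and $\theta_-$ are independent, so the fixed space is negative definite. In the finite case, averaging $h$ gives a fixed vector of positive square. Hence \emph{the growth is quadratic exactly when the intersection form on the fixed space of $\Phi$ is negative semi-definite and degenerate}.

Infinite patterns can be handled by a limit, in the spirit of \cite{bk,bc}. A component of an iterate of $h$ along an infinite pattern is merely shifted and never affects the degree. The degrees are therefore $h\cdot A^mh$, where $A$ is defined like $\Phi$, using only the finite patterns and replacing $e_{q_i}$ by $0$ if $\ell_i=\infty$. Since $A$ preserves the cone $\{v^2\geq0,\ v\cdot h\geq0\}$, which has $h$ in its interior, $\lambda\geq1$ is the spectral radius of $A$. Eliminating the coordinates along each pattern gives
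\[
\det(1-zA)=\det\big(1-\Delta(z)w\big).
\]
Here $\Delta(z)$ is multiplication by $z$ on $V$ and sends $e_{q_i}$ to $z^{\ell_i}e_{p_{\sigma(i)}}$, or to $0$ if $\ell_i=\infty$. The matrix on the right has a fixed size, and converges locally uniformly on $|z|<1$ when some lengths tend to infinity. By Hurwitz's theorem, \emph{the dynamical degree for infinite lengths is the limit of those for finite lengths}.

\section{An example: an integrable late confinement}
We consider the following mapping of $\PP^2$:
\begin{equation}
x_{n+1}=1+\frac{1-x_n}{x_n}\,\frac{(y_n-a_n)(y_n-c_n)}{(y_n-b_n)(y_n-d_n)},\qquad
y_{n+1}=g_n+x_{n+1}(y_n-g_n),\label{map}
\end{equation}
where $a_n,b_n,c_n,d_n$ are distinct. It is birational, since the second equation determines $y_n$ and the first then determines $x_n$. Dropping the index, put $s=a+c-b-d$ and
\[
F=(Y-aZ)(Y-cZ)+X\big(sY+(bd-ac)Z\big).
\]
The conic $F=0$ is irreducible, because $sy+bd-ac$ vanishes at neither $y=a$ nor $y=c$. In homogeneous coordinates, \eqref{map} reads
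\[
(\bar X:\bar Y-g\bar Z:\bar Z)=\big(ZF:(Y-gZ)F:X(Y-bZ)(Y-dZ)\big).
\]
Write $[m]$ for the point $(1:m:0)$ at infinity. This cubic map has a double base point $p_0$ and four simple ones:
\[
p_0=[0],\quad p_1=(0,a),\quad p_2=(1,b),\quad p_3=(0,c),\quad p_4=(1,d).
\]
It contracts the conic and the lines $y=a,b,c,d$, respectively, to
\[
q_0=(0,g),\quad q_1=(1,a),\quad q_2=[b-g],\quad q_3=(1,c),\quad q_4=[d-g].
\]
Its type is thus the same for all admissible parameters. With $H$ the class of a line,
\begin{equation}
H\mapsto3H-2e_{q_0}-\sum_{j=1}^4e_{q_j},\quad
e_{p_0}\mapsto2H-\sum_{j=0}^4e_{q_j},\quad
e_{p_j}\mapsto H-e_{q_0}-e_{q_j}\ \ (j\geq1).\label{type}
\end{equation}
All patterns stay on three lines. Away from the base points, the map acts on these by
\begin{equation}
(1,y)\mapsto(1,y),\qquad(0,y)\mapsto[y-g],\qquad[m]\mapsto(0,m+g+s).\label{lines}
\end{equation}

Patterns 1, 2 and 3 will always be confined in the same way. Setting $t_n=g_{n-1}-g_{n-2}+s_{n-1}$ and $\beta_n=b_{n-2}+t_n$, we impose
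\begin{equation}
b_{n+1}=a_n,\qquad c_n=\beta_{n-2}+t_n,\qquad d_{n+2}=c_n.\label{common}
\end{equation}
By \eqref{lines}, the points of these patterns in the $(x_n,y_n)$-plane are
\[
\begin{array}{lll}
\text{pattern 1:}&(1,b_n),&\text{exit 2},\\
\text{pattern 2:}&[b_{n-1}-g_{n-1}],\ (0,\beta_n),\ [\beta_{n-1}-g_{n-1}],\ (0,c_n),&\text{exit 3},\\
\text{pattern 3:}&(1,d_{n+1}),\ (1,d_n),&\text{exit 4},
\end{array}
\]
provided that no two points of the five patterns coincide. We shall check this in each case.

\subsection*{The standard confinement}
Patterns 0 and 4 can both be confined at once, with length 1 and with exits 1 and 0, by requiring $a_{n+1}=g_n=d_n$. Then \eqref{common} gives
\begin{equation}
b_n=a_{n-1},\quad c_n=a_{n+3},\quad d_n=g_n=a_{n+1},\quad(T-1)(T^3-1)(T^4-1)\,a=0,\label{std}
\end{equation}
where $T$ is the shift in $n$, and we have $\beta_n=a_{n+2}-a_{n-2}+a_{n-3}$. If eight consecutive values of $a$ are linearly independent over $\mathbb Q$, so are any eight consecutive values. The numbers $a_n,b_n,c_n,d_n,d_{n+1},\beta_n$ are then distinct for every $n$, and so are the nine points of the patterns.

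This is a deautonomisation of an autonomous mapping. Indeed, for the solution $a_n=-n$ and in the variable $v_n=y_n+n$, equation \eqref{map} becomes
\begin{equation}
x_{n+1}=1+\frac{1-x_n}{x_n}\,\frac{v_n(v_n+3)}{v_n^2-1},\qquad v_{n+1}=x_{n+1}(v_n+1).\label{aut}
\end{equation}
Here the only coincidence is $\beta_n=d_n$. It makes the third point of pattern 2 infinitely near to $p_0$, along the line at infinity. That point is not a base point, since all five base points are proper. The resolved map sends the strict transform of the line at infinity isomorphically to that of $x=0$, so the next point is still $(0,c_n)$. Hence \eqref{aut} has the same lengths and exits as \eqref{std}.

\subsection*{The late confinement}
Let us now pass over this opportunity and follow patterns 0 and 4 for one more step. Their points in the $(x_n,y_n)$-plane are
\[
(0,g_{n-1}),\ [g_{n-2}-g_{n-1}]\qquad\text{and}\qquad[d_{n-1}-g_{n-1}],\ (0,d_{n-2}+t_n).
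\]
The first pattern ends at $p_0$ if $g$ is constant, and the second ends at $p_1$ if $a_n=d_{n-2}+t_n$. Both now have length 2, and their exits have been exchanged. These conditions and \eqref{common} are satisfied by
\begin{equation}
\begin{gathered}
a=(T^3-T+1)\tau,\qquad d=(T^2-T+1)\tau,\qquad b=T^{-1}a,\qquad c=T^2d,\\
g=0,\qquad(T-1)^2(T^7-1)\,\tau=0.
\end{gathered}\label{late}
\end{equation}
To see this, note that for any sequence $\tau$ these expressions give
\[
t=(T^3-T+T^{-1}-T^{-2})\tau,\qquad\beta=(T^3-T+1+T^{-1}-2T^{-2}+T^{-3})\tau,
\]
from which $a=T^{-2}d+t$ and $c-T^{-2}\beta-t=T^{-5}(T-1)^2(T^7-1)\tau$.

We take nine consecutive values of $\tau$ to be linearly independent over $\mathbb Q$. The numbers $0,a_n,b_n,c_n,d_n,d_{n+1},\beta_n$ are different integer combinations of $\tau_{n-3},\dots,\tau_{n+4}$, and so are distinct for all $n$. The parameters are therefore admissible and the eleven points of the patterns are distinct. The lengths $(\ell_0,\dots,\ell_4)$ have gone from $(1,1,4,2,1)$ to $(2,1,4,2,2)$.

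\subsection*{The degree growth}
A class fixed by $\Phi$ has the form $\xi=DH-\sum_im_i\sum_jE_{i,j}$. Let $\mu_j=m_{\sigma^{-1}(j)}$ be its multiplicity at $p_j$, and put $u=D-\mu_0$. By \eqref{type}, $\xi$ is fixed if and only if
\[
m_0=\mu_0,\qquad m_j=u-\mu_j\quad(1\leq j\leq4),\qquad\mu_1+\dots+\mu_4=2u.
\]
For the standard confinement $\sigma$ is the cycle $(0\,1\,2\,3\,4)$. The solutions are $m_0=m_2=m_4=m$ and $m_1=m_3=u-m$, with $u$ and $m$ free, and
\[
\xi^2=(u+m)^2-6m^2-3(u-m)^2=-2(u-2m)^2.
\]
For the late confinement $\sigma=(0)(1\,2\,3\,4)$. The solutions are the same except that $m_0$ is now also free, and
\[
\xi^2=(u+m_0)^2-2m_0^2-6m^2-3(u-m)^2=-(u-m_0)^2-(u-3m)^2.
\]
Both forms are negative semi-definite and degenerate, so the growth is quadratic in both cases. The isotropic vectors $(D;m_0,\dots,m_4)$ are the multiples of $(3;1,1,1,1,1)$ and of $(6;3,2,1,2,1)$, respectively. These give $\theta_+$, and as no $m_i$ vanishes, all patterns are open. We have proved the following.

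\begin{theorem}\label{th1}
The autonomous mapping \eqref{aut} and its deautonomisation \eqref{std} are confining and have quadratic degree growth. For generic $\tau$, the mapping \eqref{map} with parameters \eqref{late} is a late confinement of both, in which two open patterns are prolonged. It is confining, and its degree growth is also quadratic.
\end{theorem}

\section{The general case: unchanged exits}
We first recall the facts we need about Weyl groups. Let $L$ have rank $N+1\geq4$. Whichever $S$ we started from, $L$ has the standard basis $H,e_1,\dots,e_N$ of a blow-up of $\PP^2$, with canonical class $K=-3H+\sum e_i$. The Weyl group $W_N$ is generated by the reflection $s_0$ in $H-e_1-e_2-e_3$ and the transpositions $s_i$ of $e_i$ and $e_{i+1}$. It contains the permutations of the $E_{i,j}$. The classes in the $W_N$-orbit of $e_1$, which include the $E_{i,j}$, are called \emph{exceptional}.

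We use two results of Nagata \cite{nag} (see also \cite{do,mcm2}). First, two standard bases on the same surface differ by an element of the Weyl group. Applied to $w$, this gives $\Phi\in W_N$. Second, on the blow-up of $N$ very general points, every $W_N$-image of the standard basis comes from a contraction of $N$ disjoint curves to points of $\PP^2$. Exceptional classes are thus represented there by irreducible curves, so that
\begin{equation}
E^2=K\cdot E=-1,\qquad H\cdot E\geq0,\qquad E\cdot E'\geq0\quad(E\neq E').\label{pos}
\end{equation}

We also use a theorem of McMullen \cite[Theorem 4.1]{mcm1}: an element of a Coxeter group that is not conjugate into a proper standard parabolic subgroup has spectral radius at least the minimum of those of the Coxeter elements. In $W_M$, $M\geq9$, all Coxeter elements are conjugate and have spectral radius $\lambda_M$ \cite{mcm2}.

\subsection*{Periodic exceptional classes}
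Let $\Phi\in W_N$ have infinite order, and let $\Per(\Phi)$ be the set of its periodic exceptional classes. From \eqref{asym} and $H\cdot\Phi^{\pm m}E\geq0$ we get $E\cdot\theta_\pm\geq0$ for every exceptional class $E$.

Suppose that two distinct exceptional classes $E,E'$ are orthogonal to $\theta_+$. If $E\cdot E'\geq1$, then $(E+E')^2\geq0$, so $E+E'$ is a multiple of $\theta_+$. This is impossible, because $K\cdot(E+E')=-2$ while the fixed class $K$ is orthogonal to $\theta_+$. The exceptional classes orthogonal to $\theta_+$ are therefore mutually orthogonal. They form a finite set, which $\Phi$ permutes. The same argument applies to $\theta_-$, and so for exceptional $E$
\begin{equation}
E\in\Per(\Phi)\iff E\cdot\theta_+=0\iff E\cdot\theta_-=0.\label{per}
\end{equation}

Put $\nu(\Phi)=N-\#\Per(\Phi)$. We claim that
\begin{equation}
\nu(\Phi)\geq9\qquad\text{and}\qquad\lambda(\Phi)\geq\lambda_{\nu(\Phi)}.\label{nu}
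\end{equation}
For the first inequality, the class $K-\sum_{E\in\Per(\Phi)}E$ is orthogonal to $\theta_+$, so its square $9-\nu(\Phi)$ is at most zero.

For the second, conjugate $\Phi$ into a minimal standard parabolic subgroup. This subgroup is infinite. The only connected subdiagrams of the diagram of $W_N$ that generate infinite groups are $\{s_0,\dots,s_{M-1}\}$ with $M\geq9$. The subgroup is thus the product of some $W_M$ with a group of permutations of $e_{M+1},\dots,e_N$. These $N-M$ classes are periodic, so $M\geq\nu(\Phi)$. By minimality, McMullen's theorem applies to the $W_M$-component of $\Phi$ and gives $\lambda(\Phi)\geq\lambda_M\geq\lambda_{\nu(\Phi)}$.

\subsection*{A delay of one step}
Let $e$ be the first class of a pattern. We enlarge the lattice by the class $e'$ of a new point and extend $\Phi$ by $\Phi e'=e'$. Let $\rho$ be the transposition of $e$ and $e'$, that is,
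\[
\rho(v)=v+\big(v\cdot(e-e')\big)(e-e').
\]
Then $\Psi=\rho\Phi$ sends $e'$ to $e$, and $e'$ takes over the role of $e$ in the identification $e_{q_i}=E_{i,1}$ of \eqref{glue}. So $\Psi$ is the isometry with the same type and exits as $\Phi$, but with this pattern one step longer. We compare the two on the enlarged lattice, assuming that $\Phi$ has infinite order.

If $e$ is periodic under $\Phi$, then $\Phi$ and $\Psi$ both permute $\Per(\Phi)$, and they agree on its orthogonal complement. Hence $\Psi$ has infinite order, $\lambda(\Psi)=\lambda(\Phi)$ and $\Per(\Phi)\subset\Per(\Psi)$.

Suppose next that $e$ is not periodic. By \eqref{asym} and \eqref{per}, $e\cdot\Phi^me\sim C\gamma_m$ with $C>0$. The series
\[
G(z)=\sum_{m\geq1}(e\cdot\Phi^me)\,z^m
\]
converges for $0\leq z<1/\lambda(\Phi)$. At the upper end of this interval, $(1-z)G(z)$ tends to $+\infty$. This holds in the quadratic case too, where $G(z)\sim2C(1-z)^{-3}$. Since $G(0)=0$, we can choose $z\in(0,1/\lambda(\Phi))$ with
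\begin{equation}
(1-z)\,G(z)=1.\label{root}
\end{equation}
Put $v=\sum_{m\geq0}z^m\Phi^me$. Then $z\Phi v=v-e$, $(v-e)\cdot e=G(z)$ and $v\cdot e'=0$. Writing $G=G(z)$ and using \eqref{root}, we find
\[
z\Psi(v-Ge')=\rho(v-e-zGe')=v-e-zGe'+(1-z)G\,(e-e')=v-Ge'.
\]
As $G\neq0$, this is an eigenvector with eigenvalue $1/z$. Therefore $\lambda(\Psi)>\lambda(\Phi)$.

The essential point is that, in either case, the delay creates no new periodic exceptional class. Let $B$ be the sum of a finite $\Psi$-orbit of exceptional classes. Then $B\cdot e=\Psi B\cdot\Psi e'=B\cdot e'$, so $\rho B=B$ and hence $\Phi B=B$. Thus $B$ is orthogonal to the vector $\theta_+$ of $\Phi$. Every term of $B$ has a non-negative product with $\theta_+$, so all these products vanish, and \eqref{per} gives
\begin{equation}
\Per(\Psi)\subset\Per(\Phi).\label{incl}
\end{equation}
In particular, open patterns remain open.

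\subsection*{An arbitrary delay}
Let $\Psi$ be obtained from an isometry $\Phi$ of infinite order by finitely many such steps. We work on the final lattice, with $\Phi$ fixing all the inserted classes. The steps are operations in $W_N$, so it does not matter whether the intermediate lengths can occur in the family of equations at hand.

Suppose that $r$ of the inserted classes lie in open patterns of $\Psi$. They belong to $\Per(\Phi)$ but not to $\Per(\Psi)$. By \eqref{incl} and \eqref{nu},
\begin{equation}
\nu(\Psi)\geq\nu(\Phi)+r\geq9+r,\qquad\text{and so}\qquad\lambda(\Psi)\geq\lambda_{9+r}.\label{count}
\end{equation}
Moreover, no step decreases $\lambda$, and each step in an open pattern increases it. If only cyclic patterns are prolonged, they stay cyclic throughout and $\lambda$ does not change.

If some of the new lengths are infinite, we replace them by a large integer, keep the old exits, and let that integer grow. The resulting dynamical degrees are non-decreasing and, by Section 2, converge to the required one. This completes the proof of the following result.

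\begin{theorem}\label{th2}
Let $\varphi$ be a confining mapping of the plane with unbounded degrees, and let $\psi$ be a late confinement that keeps the exits. Let $r\leq\infty$ be the sum of the delays $\ell'_i-\ell_i$ over the open patterns of $\varphi$. If $r=0$, then $\lambda(\psi)=\lambda(\varphi)$. If $r\geq1$, then
\[
\lambda(\psi)>\lambda(\varphi)\qquad\text{and}\qquad\lambda(\psi)\geq\lambda_{9+r}>1.
\]
\end{theorem}

If $\varphi$ is regularised by eight blow-ups of $\PP^1\times\PP^1$, then $N=9$ and \eqref{nu} shows that all its patterns are open. For every such discrete Painlev\'e equation, a late confinement with the same exits and $8+r$ blow-ups therefore satisfies \eqref{bound}. This includes all the non-integrable families of \cite{mwgr}.

\subsection*{The bound is attained}
Take the Coxeter element $\Phi_N=s_0s_1\cdots s_{N-1}$, with $N\geq9$. It sends $e_j$ to $e_{j+1}$ for $3\leq j<N$, and
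\begin{gather*}
H\mapsto2H-e_1-e_2-e_3,\qquad e_N\mapsto H-e_2-e_3,\\
e_1\mapsto H-e_1-e_3,\qquad e_2\mapsto H-e_1-e_2.
\end{gather*}
To realise it, let $X$ be the blow-up of $N$ very general points and let $\pi_n\colon X\to\PP^2$ be the contraction belonging to the basis $\Phi_N^{-n}(H,e_1,\dots,e_N)$. The quadratic maps $\pi_{n+1}\pi_n^{-1}$ form a mapping with action $\Phi_N$. Its patterns have lengths $1,1,N-2$, and its type and exits do not depend on $N$. For $N=9$ it has quadratic growth. For $N=9+r$ it is a late confinement of that mapping, with delay $r$ and dynamical degree exactly $\lambda_{9+r}$.

\section{Arbitrary exits: long singularity patterns}
Theorem~\ref{th1} shows that a change of exits can compensate for a delay. We now show that this is possible only for short patterns. The idea is to shorten the long patterns of a given mapping and then to apply \eqref{count}. For this we must know that the shortened isometry still has infinite order. With the notation $\Psi=\rho\Phi$ of Section 4, we shall prove:
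\begin{quote}
$(*)$ \emph{If $\Phi$ has finite order and the pattern of $e$ has length at least $7$, then $\Psi$ has finite order.}
\end{quote}

\subsection*{Reduction to a finite root system}
Write $e=\xi+y$, where $\xi$ is fixed by $\Phi$ and $y$ lies in the real image of $\Phi-1$. On negative definite subspaces we use the Euclidean product $\langle u,v\rangle=-u\cdot v$, so that $\xi^2=|y|^2-1$.

It suffices to prove that $|y|^2\leq1$. Indeed, suppose that $\xi^2\leq0$. The fixed space of $\Phi$ in the orthogonal complement of $e'$ is Lorentzian and contains $\xi$. It therefore contains a vector $\eta$ with $\eta^2>(\eta\cdot\xi)^2$. If $\xi=0$ or $\xi^2<0$, take a vector of positive square orthogonal to $\xi$. Otherwise, add a large multiple of $\xi$, of suitable sign, to any vector of positive square. Now $\eta-(\eta\cdot e)e'$ has positive square and is fixed by both $\Phi$ and $\rho$. Hence $\Psi$ has finite order.

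An element of finite order in a Coxeter group lies in a conjugate of a finite standard parabolic subgroup \cite[Ch.~V, \S4, Ex.~2]{bou}. Let $R$ be the root system of such a subgroup containing $\Phi$. It is simply laced, and $\Phi-1$ maps $L$ into its root lattice. Since $e,\Phi e,\dots,\Phi^6e$ are mutually orthogonal, the vectors
\[
v_j=\Phi^{j+1}e-\Phi^je\qquad(0\leq j\leq5)
\]
are roots of $R$ that form a chain of type $A_6$. They lie in one irreducible component, which we embed in a root system of type $D_m$ or $E_8$.

The action of $\Phi$ on that component extends to an element $f$ of the Weyl group of $D_m$ or $E_8$, trivial on the orthogonal complement. We have $fv_j=v_{j+1}$ for $j\leq4$. Being orthogonal to the fixed vectors, $y$ is the shortest solution of
\begin{equation}
(f-1)y=v_0.\label{coh}
\end{equation}
It is thus enough to exhibit one solution of norm at most 1.

\subsection*{The case $D_m$}
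The roots are $\pm\epsilon_i\pm\epsilon_j$ in an orthonormal basis, and $f$ is a signed permutation. Two orthogonal roots with the same pair of indices would have the same neighbours in the chain, which cannot happen in a chain of six. After renumbering and changing signs, we therefore have $v_j=\epsilon_{j+1}-\epsilon_j$. The relations $fv_0=v_1$ and $fv_1=v_2$ force $f\epsilon_1=\epsilon_2$ and $f\epsilon_0=\epsilon_1$. So the unit vector $\epsilon_0$ solves \eqref{coh}.

\subsection*{The case $E_8$}
Let $U$ be the orthogonal complement of $v_0,\dots,v_4$. All subsystems of type $A_5$ in $E_8$ are conjugate, and the roots in $U$ form a system $A_2+A_1$ that spans $U$ (see \cite{car}). Let $c=s_{v_0}\cdots s_{v_5}$ be the product of the reflections in the $v_j$. It also sends $v_j$ to $v_{j+1}$ for $j\leq4$. Thus $f_0=c^{-1}f$ fixes $v_0,\dots,v_4$. It is then a product of reflections that fix them \cite[\S1.12]{hum}, so $f_0\in W(A_2+A_1)$.

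The products of $e$ with the $v_j$ give
\begin{equation}
\langle y,v_0\rangle=-1,\qquad\langle y,v_j\rangle=0\quad(1\leq j\leq5).\label{prod}
\end{equation}
Every vector $y'$ that satisfies \eqref{prod} obeys $cy'=y'+v_0$. Such a vector therefore solves \eqref{coh} if and only if $f_0y'=y'$. The solutions of \eqref{prod} are the vectors $y_0+t$ with
\[
y_0=-\tfrac16(5v_0+4v_1+3v_2+2v_3+v_4),\qquad t\in U,\qquad\langle t,v_5\rangle=-\tfrac16,
\]
and $|y_0|^2=5/6$. Since $y$ is one of them and is fixed by $f_0$, the root $v_5$ is not orthogonal to the fixed space of $f_0$ in $U$.

That fixed space is spanned by lattice vectors of square at most 6. To see this, note that in the $A_2$-plane it is zero, a mirror or the whole plane, and each mirror contains a lattice vector of square 6. In the $A_1$-direction it is zero or is spanned by a root. We can thus choose a fixed $\omega\in U$ with $|\omega|^2\leq6$ for which $\langle\omega,v_5\rangle$ is a non-zero integer. With $t=-\omega/(6\langle\omega,v_5\rangle)$, the vector $y_0+t$ solves \eqref{coh} and has square at most $5/6+1/6=1$. This proves $(*)$.

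\subsection*{The bound on the entropy}
Now let $\Psi$ be the action of any confining mapping with an open pattern, so that $\Psi$ has infinite order. Shorten each open pattern of length greater than 7 to length 7, keeping the exits, and call the resulting element of the Weyl group $\Phi$. Then $\Psi$ is recovered from $\Phi$ by delays of one step, each applied to a pattern of length at least 7. By $(*)$, $\Phi$ has infinite order, and \eqref{count} applies. If there is no open pattern, the bound below is just $\lambda\geq1$.

\begin{theorem}\label{th3}
Every confining mapping of the plane satisfies
\[
\lambda\geq\lambda_{9+r},\qquad\text{where}\quad r=\sum_{i\ \mathrm{open}}\max(\ell_i-7,\,0).
\]
In particular, every open pattern of an integrable confining mapping has length at most $7$.
\end{theorem}

The mappings with action $\Phi_N$ have an open pattern of length $N-2$ and dynamical degree $\lambda_N$. Equality therefore occurs for every $r$, and the number 7 cannot be lowered.

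\section{Conclusion}
We have examined how far the principle that late confinement destroys integrability extends beyond the examples of \cite{mwgr}. If the exits are kept and an open pattern is prolonged, it holds for every confining mapping of the plane with unbounded degrees. The least dynamical degree compatible with a total delay of $r$ steps is then exactly $\lambda_{9+r}$. The reason is the inclusion \eqref{incl}: such a delay produces no new periodic exceptional classes, so nothing becomes available to offset the additional blow-ups.

When the exits may change, the principle fails, as the mapping \eqref{map} shows. A search for integrable deautonomisations that discards all later opportunities can therefore miss some. By Theorem~\ref{th3}, however, a search for confining integrable ones never needs an open pattern of more than seven points.

Types and lengths, and with them the notion of lateness, depend on the coordinates in which a mapping is written. Theorems~\ref{th2} and~\ref{th3} hold in any coordinates of the kind described in Section 2, while Theorem~\ref{th1} refers to those of \eqref{map}. Finally, our proofs rely on the Lorentzian intersection form of a surface. Whether comparable bounds hold for higher order mappings, such as those studied in \cite{wgr}, remains open.

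\end{document}
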